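\documentclass{siamltex}
\usepackage{amsmath,amssymb,bm,algorithm}

\def\vec#1{{\bm #1}}
\def\fl{{\rm fl}}
\def\ii{{\rm i}}
\def\T{{\rm T}}
\def\W{{\cal W}}
\def\dg{\mathop{\rm diag}\nolimits}
\def\eqand{\qquad\mbox{and}\qquad}

\title{Strong Backward Stability for the Dense Symmetric Indefinite
  Generalized Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $QZ$ algorithm solves $A\vec x=\lambda B\vec x$ with a small
backward error.  For symmetric $A$ and $B$, however, that error is not
symmetric, and it allows a spectrum that is far from the spectrum of
every nearby symmetric pair.  This paper gives an algorithm that is
strongly backward stable for all real symmetric and complex Hermitian
pairs, with no assumption of definiteness, good conditioning, or
regularity.  The computed eigenvalues and their sign characteristic
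are exactly those of a single Hermitian pair within relative distance
$p(n)u$ of the data, where $p$ is a polynomial and $u$ is the unit
roundoff.  That pair is real if the data are real.  The computed
eigenvectors have small relative residuals, and they reduce a nearby
Hermitian pair to canonical form in a mixed forward/backward sense.
All arithmetic is in working precision.  The algorithm makes random
choices, but the error bounds hold with certainty.  Its cost is an
average of at most two calls to $QZ$, one singular value decomposition,
one ordinary eigenvalue decomposition, and an expected $O(n^3)$ further
operations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em symmetric indefinite generalized eigenvalue problem} is
\begin{equation}
  \label{eq:gep}
  A\vec x=\lambda B\vec x,\qquad \vec x\neq\vec 0,
\end{equation}
where the $n\times n$ matrices $A$ and $B$ are real symmetric or
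complex Hermitian and are otherwise arbitrary.  Damped vibration
problems \cite{time:01} and optimal control problems \cite{hmp:24} lead
to \eqref{eq:gep}, and the definite and semidefinite problems are
special cases.  An algorithm is {\em strongly backward stable}
\cite{bunc:87} if its results are exact for nearby data with the same
symmetry.  To our knowledge, no algorithm operating in working
precision has been shown to compute the spectrum of every problem
\eqref{eq:gep} in this way.  We give one here.  It is assembled from
standard factorizations, and its error bounds depend on $A$ and $B$
only through their norms.

We say Hermitian in both cases and refer to real $A$ and $B$ as the
{\em real case}.  An eigenvalue is written as a pair $(\alpha,\beta)$
with $\lambda=\alpha/\beta$.  If the eigenvalues are simple, there is a
nonsingular matrix $X$ of eigenvectors for which
\begin{equation}
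  \label{eq:canonical}
  X^*AX=\Pi D_\alpha \eqand X^*BX=\Pi D_\beta.
\end{equation}
Here $D_\alpha=\dg(\alpha_i)$, $D_\beta=\dg(\beta_i)$, and $\Pi$ is
block diagonal, with a block $\pm1$ for each real or infinite
eigenvalue and a block
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ for each
conjugate pair \cite{laro:05}.  The signs in $\Pi$ record the sign
characteristic.  We write $i'$ for the index of the conjugate of
eigenvalue $i$, so that $i'=i$ for a real eigenvalue.

The $QZ$ algorithm \cite{most:73} is backward stable but ignores
symmetry.  The loss is not merely that conjugate pairs might be
slightly out of place.  Consider the $4\times4$ pair
\begin{equation*}
  A=\begin{bmatrix}0&0\\0&I_2\end{bmatrix},\qquad
  B=\begin{bmatrix}0&I_2\\I_2&0\end{bmatrix}.
\end{equation*}
A backward stable method is entitled to replace the leading block of
$A$ by $\left[\begin{smallmatrix}0&u\\-u&0\end{smallmatrix}\right]$ and
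return the eigenvalues $\sqrt{u/2}\,(\pm1\pm\ii)$.  Suppose, on the
other hand, that a nonreal $\lambda$ with $|\lambda|\le1$ is an
eigenvalue after Hermitian perturbations of norm at most
$\epsilon\le1/4$.  Partition its unit eigenvector into $\vec y$ and
$\vec z$.  The second block row gives
$\|\vec z-\lambda\vec y\|_2\le2\epsilon$, so that $\|\vec y\|_2\ge1/4$.
The perturbed form of $B$ vanishes on the eigenvector, so that
$2|{\rm Re}\,\vec y^*\vec z|\le\epsilon$.  Together these imply
$|{\rm Re}\,\lambda|\le40\epsilon$.  The returned eigenvalues therefore
have a Hermitian backward error of at least $\sqrt u/60$, although $B$
is orthogonal, and moving them by a modest multiple of $u$ does not
help.  Hermitian backward errors of individual eigenvalues are studied
in general in \cite{bkms:14}.

Most stability results for methods that keep the symmetry require
definiteness.  The bounds for the Cholesky reduction \cite{wilk:65}
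grow with the condition number of $B$, although they can often be
improved \cite{daht:01}.  Chandrasekaran \cite{chan:00} obtains small
residuals for any positive definite $B$, using a number of eigenvalue
decompositions that is not fixed in advance.  Our starting point is the
work of Stewart \cite{stew:24}, who applies the spectral transformation
of \cite{erru:80} to dense problems with semidefinite $B$.  He proves a
mixed forward/backward error bound for the decomposition and shows
that, for a suitable shift, each computed eigenvalue belongs to some
nearby pair.  That pair can change from one eigenvalue to the next, the
bounds contain a factor that depends on the shift, and the eigenvector
residual bounds grow with the distance from the shift.  A randomized
divide and conquer method for definite pairs, with a cost depending on
the Crawford number, is given in \cite{dds:25}.

Without definiteness there have been two main approaches.  The first
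uses hyperbolic transformations to reach tridiagonal-diagonal form and
then applies the $HR$ iteration \cite{brgr:82,buns:81,tiss:04}.  These
transformations can be arbitrarily ill conditioned.  The second uses
unitary congruences to reach an antitriangular form
\cite{ksw:09,mehl:04}.  This is strongly stable when it succeeds.
However, the antidiagonal entries give eigenvalues in conjugate pairs,
with at most one left over, so a problem with two simple real
eigenvalues has no such form.  Singular Hermitian problems can be
reduced to regular ones \cite{hmp:24}, which then remain to be solved.

The algorithm of this paper returns all of $X$, $\Pi$, $D_\alpha$, and
$D_\beta$ in \eqref{eq:canonical}.  We prove that the computed pair
$(\Pi D_\alpha,\Pi D_\beta)$ is {\em exactly} congruent to a Hermitian
pair close to $(A,B)$.  We also prove that the computed $X$ satisfies
\eqref{eq:canonical} with small backward errors on $A$ and $B$ and
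small forward errors on the remaining factors, and that every column of
$X$ has a small relative residual.  The restriction to working
precision is what makes this difficult.  With enough extra digits, one
could perturb the pair to make its eigenvalues simple and then compute
them accurately by any stable method.  In working precision the
perturbation can be only slightly larger than the errors of the solver,
and the perturbed eigenvalues can have condition numbers close to
$1/u$.

Several ingredients come from earlier work.  Regularization by a random
perturbation was proposed by Davies \cite{davi:07}, developed in
\cite{bgks:23}, and applied with diagonal perturbations to definite
pairs in \cite{dds:25}.  The use of Koebe's theorem to relate roots of
a polynomial to its critical values goes back to Smale \cite{smal:81}.
Correcting approximate eigenvectors from their residuals is classical
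\cite{dmw:83,ogai:18}, and usually relies on extra precision.
Orthogonal transformations that expose a grading have long been applied
to $B$ in the definite problem \cite{chan:00,wilk:65}.  The central
idea here is to apply such a transformation to the approximate
eigenvector matrix.  This removes the cancellation for which extra
precision would be needed, at the price of a Hermitian backward error.

The algorithm is derived in \S\ref{sec:algorithm}.  The mixed error
bound is stated in \S\ref{sec:decomposition}.  From it we deduce strong
stability of the eigenvalues in \S\ref{sec:eigenvalues} and bounds for
the eigenvectors in \S\ref{sec:eigenvectors}.  The cost is treated in
\S\ref{sec:cost}, and \S\ref{sec:summary} discusses what has and has
not been shown.  Two longer proofs are in the appendix.

\section{Derivation of the Algorithm}
\label{sec:algorithm}

Let $n\ge2$, and let the nonzero matrices $A$ and $B$ be scaled
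separately by powers of two so that $1/2<\|A\|_F,\|B\|_F\le1$.  The
algorithm has one parameter $\delta\le1$, which is a polynomial
multiple of $u$, and we set
\begin{equation*}
  \tau=u/\delta .
\end{equation*}
We write $a\lesssim b$ if $a\le cn^cb$ for a constant $c$ that is
independent of $n$, $u$, $\delta$, $A$, $B$, and the random choices.
In the error analysis, $O(b)$ is a scalar, vector, or matrix of norm
$\lesssim b$.  No term is discarded for being of higher order.  The
matrix of absolute values of the entries of $H$ is $|H|$.

We first perturb the pair.  In the real case let
$\W=\{\vec e_1,\ldots,\vec e_n\}$.  In the complex case let $\W$ also
contain $\vec e_a+\vec e_b$ and $\vec e_a+\ii\vec e_b$ for $a<b$.  Let
$m$ be the number of vectors in $\W$ and let $h=96n\delta$.  Choose
integers $k_{\vec w}$ and $l_{\vec w}$ from $\{1,\ldots,32mn\}$ and a
shift $\sigma$ from $\{j/(4n):1\le j\le4n\}$, all uniformly and
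independently.  Define
\begin{equation}
  \label{eq:perturb}
  A_0=A+h\sum_{\vec w\in\W}k_{\vec w}\vec w\vec w^*,\quad
  B_0=B+h\sum_{\vec w\in\W}l_{\vec w}\vec w\vec w^*,\quad
  M_0=A_0-\sigma B_0 .
\end{equation}
The perturbations are $O(\delta)$, and in the real case they are
diagonal.  As in \cite{erru:80,stew:24}, we work with the shifted and
inverted problem $B_0\vec x=\theta M_0\vec x$, each eigenvalue of which
gives an eigenvalue $(1+\sigma\theta,\theta)$ of $(A_0,B_0)$.

Suppose that $M_0$ is nonsingular and the $\theta_i$ are simple.  The
identity $(\theta_i-\bar\theta_j)\vec x_j^*M_0\vec x_i=0$ shows that
the eigenvectors can be scaled so that
\begin{equation}
  \label{eq:shifted_canonical}
  X_0^*M_0X_0=\Pi,\qquad X_0^*B_0X_0=\Pi\dg(\theta_i),\qquad
  \|\vec x_i\|_2=\|\vec x_{i'}\|_2 .
\end{equation}
The left eigenvector for $\theta_i$ is $\vec x_{i'}$, so that
$\kappa_i=\|\vec x_i\|_2^2$ is its condition number.  The perturbation
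separates the eigenvalues in proportion to these numbers.

\begin{lemma}
  \label{lm:separation}
  With probability at least $1/2$, the matrix $M_0$ is nonsingular, the
  $\theta_i$ are simple, and
  \begin{equation}
    \label{eq:separation}
    |\theta_i|\le8n,\qquad
    |\theta_i-\theta_j|\ge2\delta\kappa_i\quad\mbox{for all $j\ne i$}.
  \end{equation}
\end{lemma}
\begin{proof}
  Fix $\sigma$.  Let $\Psi$ be the product of $\det M_0$ and the
  discriminant of $\det(\theta M_0-B_0)$, taken as a polynomial of
  degree $n$ in $\theta$.  Thus $\Psi\ne0$ exactly when there are $n$
  simple finite eigenvalues.  Regard $\Psi$ as a polynomial in the $2m$
  variables $k_{\vec w}$, $l_{\vec w}$.  It is not identically zero,
  since suitable large values of the variables bring a multiple of
  $(B_0,M_0)$ arbitrarily close to $(\dg(1,\ldots,n),I)$.  Each
  variable enters through a rank one matrix, so the determinants are
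  affine in it and $\Psi$ has degree at most $2n-1$ in it.

  Let $q=(2n-1)/(32mn)$.  Substituting the variables one at a time
  shows that $\Psi=0$ with probability at most $2mq$.  Next fix all
  variables but one.  If $\Psi$ does not vanish identically in the
  remaining variable, it has at most $2n-1$ complex zeros, each of
  which is at distance less than $1/2$ from at most one integer.  The
  variable is that close to a zero with probability at most $q$.
  Therefore, except with probability $4mq<1/4$, we can add any complex
  $t$ with $|t|<1/2$ to any one variable and still have $\Psi\ne0$.
  Assume that this is so.

  On such a disc the eigenvalues are holomorphic functions
  $\theta_j(t)$.  They are the roots of a polynomial
  $\phi(\theta)+t\psi(\theta)$.  If $\zeta$ is a root for two values of
  $t$, then $\phi(\zeta)=\psi(\zeta)=0$, so $\zeta$ is a simple root
  for all $t$ and any branch that takes the value $\zeta$ is constant.
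  Hence a nonconstant $\theta_i(t)$ is injective and omits
  $\theta_j(0)$ for each $j\ne i$.  Koebe's one-quarter theorem
  \cite{dure:83} states that the image of the disc $|t|<r$ under an
  injective holomorphic $f$ contains the open disc of radius
  $r|f'(0)|/4$ about $f(0)$.  Thus
  \begin{equation*}
    |\theta_i-\theta_j|\ge|\dot\theta_i(0)|/8 ,
  \end{equation*}
  and this is trivially true for a constant branch.

  For the variables $k_{\vec w}$ and $l_{\vec w}$, first order
  perturbation theory gives respectively
  \begin{equation*}
    |\dot\theta_i(0)|=h|\theta_i|\,|\vec x_{i'}^*\vec w\vec w^*\vec x_i|
    \eqand
    |\dot\theta_i(0)|=h|1+\sigma\theta_i|\,
    |\vec x_{i'}^*\vec w\vec w^*\vec x_i| .
  \end{equation*}
  One of $|\theta_i|$ and $|1+\sigma\theta_i|$ is at least $1/2$.
  Moreover $|\vec x_{i'}^*\vec w\vec w^*\vec x_i|\ge\kappa_i/(3n)$ for
  some $\vec w\in\W$.  In the real case this holds because
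  $\vec x_{i'}$ is a unimodular multiple of $\bar{\vec x}_i$.  In the
  complex case it holds because
  $|\vec x_{i'}^*\vec e_a\vec e_b^\T\vec x_i|\ge\kappa_i/n$ for some $a$
  and $b$, and $\vec e_a\vec e_b^\T$ is a combination of the matrices
  $\vec w\vec w^*$ with coefficients whose moduli sum to at most
  $1+\sqrt2$.  Therefore
  $|\theta_i-\theta_j|\ge h\kappa_i/(48n)=2\delta\kappa_i$.

  Finally, fix $A_0$ and $B_0$.  If $\det(A_0-\lambda B_0)$ vanishes
  identically, then $\Psi=0$, an event that has already been counted.
  Otherwise it has at most $n$ zeros, each at distance less than
  $1/(8n)$ from at most one of the $4n$ shifts.  Thus the bound
  $|\theta_i|\le8n$ fails with additional probability at most $1/4$.
\end{proof}

An arbitrary perturbation of size $u$ moves $\theta_i$ by about
$u\kappa_i$, which is now only a fraction $O(\tau)$ of the distance to
its nearest neighbor.  The $QZ$ algorithm can therefore tell the
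eigenvalues apart, and it produces approximate eigenvectors $V$ with
$V^*M_0V=\Pi+O(\tau)$.  This is far from working accuracy, because
$1/\tau$ is only a polynomial in $n$.  It is natural to form $V^*M_0V$
and $V^*B_0V$ and solve this nearly canonical problem again.  However,
the columns of $V$ have norms near $\sqrt{\kappa_i}$, and the rounding
errors in the products are as large as the errors we wish to remove.
The next lemma shows that the cancellation responsible for this can be
avoided by a choice of coordinates.

\begin{lemma}
  \label{lm:cancellation}
  Let $Y=\Sigma W$, where $\Sigma$ is diagonal with positive diagonal
  entries and $W$ is nonsingular.  Then for every $n\times n$ matrix
  $H$,
  \begin{equation*}
    \big\|\,|Y|^*|H||Y|\,\big\|_2\le
    n^{3/2}\|W\|_2^2\|W^{-1}\|_2^2\,\|Y^*HY\|_2 .
  \end{equation*}
\end{lemma}
\begin{proof}
  We have $|Y|^*|H||Y|=|W|^*|\Sigma H\Sigma||W|$ and
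  $\Sigma H\Sigma=W^{-*}(Y^*HY)W^{-1}$.  Apply the inequality
  $\|\,|G|\,\|_2\le\sqrt n\|G\|_2$ to each of the three factors.
\end{proof}

If $Q$ is the matrix of left singular vectors of $V$, then $Y=Q^*V$ has
this form with $W$ unitary.  We therefore apply the congruence in two
stages, beginning with $Q^*M_0Q$ and $Q^*B_0Q$.  Rounding errors in the
first stage might move the eigenvalues as much as those of $QZ$ did,
but they are Hermitian and can be charged to the backward error.  In
the second stage the lemma gives absolute errors $O(u)$, however long
the columns of $Y$ may be.

The eigenvectors require two more precautions.  Their norms $\nu_i$ can
differ widely, and a tiny multiple of a long vector can spoil the
residual of a short one.  For this reason the second eigenvalue problem
is scaled by $S=\dg(\nu_i)$, and the final orthogonalization subtracts
short vectors from long ones but never the reverse.  The result is
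Algorithm~\ref{alg:main}.

\begin{algorithm}
\caption{Strongly stable solution of \eqref{eq:gep}}
\label{alg:main}
\begin{enumerate}
\item Make the random choices in \eqref{eq:perturb}.  Form
  $B_1=\fl(B_0)$ and $M_1=\fl(M_0)$.
\item Compute all eigenpairs $B_1\vec z_i=\mu_iM_1\vec z_i$, with
  $\|\vec z_i\|_2=1$, by $QZ$.
\item Let $i'$ be the index for which $\mu_{i'}$ is nearest to
  $\bar\mu_i$, and let $g_i=\vec z_{i'}^*M_1\vec z_i$.  Restart from
  step 1 unless, for all $i$ and all $j\ne i$,
  \begin{equation}
    \label{eq:test}
    |\mu_i|\le9n,\qquad (i')'=i,\qquad |g_i|\,|\mu_i-\mu_j|\ge\delta .
  \end{equation}
\item Let $\nu_i=|g_i|^{-1/2}$.  Renumber so that
  $\nu_1\le\cdots\le\nu_n$ and $|i'-i|\le1$.  If $i'=i$, set
  $\vec v_i=\nu_i\vec z_i$ and give $\Pi$ the block ${\rm sign}(g_i)$.
  If $i'=i+1$, set $\vec v_i=\vec z_i/\sqrt{g_i}$ and
  $\vec v_{i'}=\vec z_{i'}/\overline{\sqrt{g_i}}$, and give $\Pi$ a
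  $2\times2$ block.  Let $V=[\vec v_1,\ldots,\vec v_n]$,
  $S=\dg(\nu_i)$, and $D_\mu=\dg(\mu_i)$.
\item Compute the left singular vectors $Q$ of $V$.  Form
  $B_2=Q^*B_1Q$, $M_2=Q^*M_1Q$, and $Y=Q^*V$.
\item Form $K=Y^*M_2Y$ and $R=B_2Y-M_2YD_\mu$.  Solve $KN=Y^*R$.
\item Compute all eigenpairs $(\theta_i,\vec c_i)$ of
  $T=S(D_\mu+N)S^{-1}$.  Number them so that $\theta_i$ is nearest to
  $\mu_i$, scale $\vec c_i$ to have $i$th entry one, and set
  $C=S^{-1}[\vec c_1,\ldots,\vec c_n]S$.
\item Factor $C^*KC=U^*\Pi U$ with $U$ block upper triangular.  Solve
  $XU=VC$.
\item Return $X$, $\Pi$, $\beta_i=(\theta_i+\bar\theta_{i'})/2$, and
  $\alpha_i=1+\sigma\beta_i$.
\end{enumerate}
\end{algorithm}

The factorization in step 8 is block elimination without pivoting,
using the blocks of $\Pi$.  If $P_b$ is the current pivot block and
$\Pi_b$ is the matching block of $\Pi$, the diagonal block of $U$ is
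the principal square root $U_b=(\Pi_bP_b)^{1/2}$.  Then $\Pi_bU_b$ is
Hermitian and $U_b^*\Pi_bU_b=P_b$.

The analysis rests on the following {\em standard assumptions}.  None
of them restricts $A$ or $B$.
\begin{enumerate}
\item Arithmetic follows the standard model \cite{high:02}, without
  overflow or underflow.  Matrix products are formed conventionally, so
  that $|\fl(GH)-GH|\le O(u)|G||H|$ entrywise.  The system in step 6 is
  solved backward stably for each column, and the system in step 8 by
  block substitution.  Matrices that should be Hermitian, including
  $\Pi_bU_b$, are formed from one triangle with a real diagonal.  The
  numbers $g_{i'}$, $\alpha_{i'}$, $\beta_{i'}$ are obtained by
  conjugating $g_i$, $\alpha_i$, $\beta_i$, which are taken real if
  $i'=i$.
\item The eigensolvers are backward stable in the ordinary sense.  For
  a pair $(G,H)$ they return the eigenvalues of one pair
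  $(G+O(u\|G\|_2),H+O(u\|H\|_2))$.  For each finite eigenvalue $\mu$
  they return a vector $\vec z$ of norm $1+O(u)$ with
  $\|G\vec z-\mu H\vec z\|_2\lesssim u(\|G\|_2+|\mu|\|H\|_2)$.  In step
  7, where $H=I$, only $G$ is perturbed.  These are the usual
  properties of $QZ$ and $QR$ followed by back substitution.
\item The computed singular vectors satisfy $Q=\tilde Q+O(u)$, where
  $\tilde Q\Sigma\tilde P^*$ is an exact singular value decomposition
  of $V+O(u\|V\|_2)$.
\item In the real case, conjugate symmetry is kept exactly.  Real $QZ$
  gives $\mu_{i'}=\bar\mu_i$ and $\vec z_{i'}=\bar{\vec z}_i$.  Let
  $\Omega$ be the unitary block diagonal matrix, partitioned like
  $\Pi$, with blocks $1$ and
  $2^{-1/2}\left[\begin{smallmatrix}1&-\ii\\1&\ii\end{smallmatrix}\right]$.
  The decompositions in steps 5 and 7 are computed from the real
  matrices $V\Omega$ and $\Omega^*T\Omega$, so that $Q$ and $\tilde Q$
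  are real.  Elsewhere only one of two conjugate quantities is
  computed, and a quantity that should be real is replaced by its real
  part.  This does not affect any error bound.
\item We have $c_0n^{c_0}u\le\delta\le1$ for a sufficiently large
  constant $c_0$.
\end{enumerate}
The constants hidden by $\lesssim$ do not depend on $c_0$, and the
proofs make a fixed number of estimates.  Thus $c_0$ can be chosen once
so that each quantity shown to be $O(\tau)$ is as small as the argument
needs, for instance less than $1/(10n^2)$.  With the choice
$\delta=c_0n^{c_0}u$, every bound of the form $O(\delta)$ below is at
most $p(n)u$ for a fixed polynomial $p$.

\section{Decomposition Errors}
\label{sec:decomposition}

From here on, symbols from Algorithm~\ref{alg:main} denote computed
quantities, and $A_0$, $B_0$, and $\sigma$ belong to the trial that
passed the test \eqref{eq:test}.  The following theorem is
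deterministic.  Its proof uses the test and not the distribution of the
perturbation.

\begin{theorem}
  \label{th:decomposition}
  Under the standard assumptions, let Algorithm~\ref{alg:main} return
  $X$, $\Pi$, $\alpha_i$, and $\beta_i$.  There are Hermitian $E$ and
  $F$, real in the real case, and a nonsingular $\tilde X$ such that
  \begin{equation}
    \label{eq:mixed}
    \tilde X^*(A+E)\tilde X=\Pi D_\alpha+G_A,\qquad
    \tilde X^*(B+F)\tilde X=\Pi D_\beta+G_B .
  \end{equation}
  The backward errors satisfy
  \begin{equation}
    \label{eq:backward}
    A+E=A_0+O(u),\qquad B+F=B_0+O(u),\qquad
    \|E\|_2,\|F\|_2\lesssim\delta ,
  \end{equation}
  and the forward errors satisfy
  \begin{equation}
    \label{eq:forward}
    \|G_A\|_2,\|G_B\|_2\lesssim u,\qquad
    \|\vec x_i-\tilde{\vec x}_i\|_2\lesssim u\|\vec x_i\|_2 .
  \end{equation}
  In addition, for all $i$ and all $j\ne i$,
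  \begin{equation}
    \label{eq:tilde_residual}
    \big\|\big(\beta_i(A+E)-\alpha_i(B+F)\big)\tilde{\vec x}_i\big\|_2
    \lesssim u\|\tilde{\vec x}_i\|_2
  \end{equation}
  and
  \begin{equation}
    \label{eq:sizes}
    |\beta_i|\lesssim1,\qquad
    1\lesssim\|\vec x_i\|_2^2\lesssim1/\delta,\qquad
    |\beta_i-\beta_j|\gtrsim\delta .
  \end{equation}
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}.  Relation \eqref{eq:mixed}
is of the same mixed type as \cite[Theorem~3.1]{stew:24}, but $B$ need
not be semidefinite and there is no factor depending on the shift.

The essential point is that the bounds on $G_A$ and $G_B$ are absolute.
Since $\alpha_i-\sigma\beta_i=1+O(u)$, we have
$|\alpha_i|+|\beta_i|\ge1-O(u)$, and these errors are tiny compared
with every block of the canonical form.  A bound proportional to
$u\|X\|_2^2$, which is all that a direct evaluation of the congruence
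would give, can be as large as $\tau$.

\section{Eigenvalue Stability}
\label{sec:eigenvalues}

Theorem~\ref{th:decomposition} places the computed eigenvalues within
$O(u)$ of those of a nearby Hermitian pair.  To make them exact, we
need to move all the eigenvalues by prescribed amounts without leaving
the class of Hermitian pairs.  Without symmetry one would change the
diagonal of a Schur form.  The following lemma shows that symmetry can
be kept at no extra cost.

\begin{lemma}
  \label{lm:move}
  Let $H$ and $M$ be Hermitian with $M$ nonsingular, and let
  $\zeta_1,\ldots,\zeta_n$ be the eigenvalues of $M^{-1}H$, with
  $\zeta_{i'}=\bar\zeta_i$.  Suppose that $d_{i'}=\bar d_i$ and that
  for each $t\in[0,1]$ the numbers $\zeta_i+td_i$ are distinct.  Then
  there is a Hermitian $\Delta$, real if $H$ and $M$ are real, such
  that $M^{-1}(H+\Delta)$ has the eigenvalues $\zeta_i+d_i$ and
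  \begin{equation*}
    \|\Delta\|_2\le\|M\|_2\max_i|d_i| .
  \end{equation*}
  For each real eigenvalue, the sign of $\vec x^*M\vec x$ at its
  eigenvector is unchanged.
\end{lemma}
\begin{proof}
  Take a Schur decomposition of $M^{-1}H$ with unitary factor $Z$ and
  with the eigenvalues in the given order.  Set $J=MZ\dg(d_i)Z^*$.  For
  real $s$, the eigenvalues of $M^{-1}(H+sJ)$ are $\zeta_i+sd_i$.
  Those of $M^{-1}(H+sJ^*)$ are their conjugates, which are the same
  numbers.  In the real case this is also true with $\bar J$ or $J^\T$
  in place of $J$.  The derivative of a simple eigenvalue is linear in
  the direction.  Let $\Phi(H)$ be $(J+J^*)/2$, or in the real case the
  real part of this matrix.  Then $\zeta_i$ has derivative $d_i$ in the
  direction $\Phi(H)$, and $\|\Phi(H)\|_2\le\|M\|_2\max_i|d_i|$.

  The matrix $Z\dg(d_i)Z^*$ is a fixed combination of the orthogonal
  projectors onto the spans of the first $k$ eigenvectors,
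  $1\le k\le n$.  Hence $\Phi$ is smooth as long as the eigenvalues
  stay simple and are numbered continuously.  Solve $\dot H=\Phi(H)$
  from the given $H$.  Along the solution the eigenvalues are
  $\zeta_i+td_i$.  Because $\Phi$ is bounded, the solution has a limit
  at any endpoint $t\le1$ of its interval of existence.  The limit has
  simple eigenvalues, so the solution can be continued.  It therefore
  exists on $[0,1]$, and we take $\Delta=H(1)-H(0)$.  For a simple real
  eigenvalue, $\vec x^*M\vec x$ never vanishes, so it keeps its sign.
\end{proof}

We can now prove strong backward stability.

\begin{theorem}
  \label{th:strong}
  Under the standard assumptions, let Algorithm~\ref{alg:main} return
  $\Pi$, $\alpha_i$, and $\beta_i$.  There are Hermitian $\hat E$ and
  $\hat F$, real in the real case, with
  \begin{equation*}
    \|\hat E\|_2\lesssim\delta\|A\|_2 \eqand
    \|\hat F\|_2\lesssim\delta\|B\|_2 ,
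  \end{equation*}
  and a nonsingular $\hat X$ such that
  \begin{equation*}
    \hat X^*(A+\hat E)\hat X=\Pi D_\alpha \eqand
    \hat X^*(B+\hat F)\hat X=\Pi D_\beta .
  \end{equation*}
  Thus the computed eigenvalues and signs are exactly those of the
  single pair $(A+\hat E,B+\hat F)$.  If $B$ is positive semidefinite,
  then $B+\hat F$ is positive definite and all the computed eigenvalues
  are real and finite.
\end{theorem}
\begin{proof}
  With $E$ and $F$ from Theorem~\ref{th:decomposition}, let $H=B+F$ and
  $M=A+E-\sigma H$.  Put $\gamma_i=\alpha_i-\sigma\beta_i=1+O(u)$.  By
  \eqref{eq:mixed}, $\tilde X^*M\tilde X=\Pi+O(u)$.  Hence $M$ is
  nonsingular and
  \begin{equation*}
    \tilde X^{-1}M^{-1}H\tilde X=D_\beta+O(u).
  \end{equation*}
  The $\beta_i$ have gaps $\gtrsim\delta$.  By Gershgorin's theorem,
  $M^{-1}H$ has simple eigenvalues $\zeta_i=\beta_i+O(u)$, and the rows
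  of the eigenvalue equation show that the eigenvectors are
  $\tilde X(\vec e_i+O(\tau))$.  The spectrum is closed under
  conjugation and $\beta_{i'}=\bar\beta_i$, so
  $\zeta_{i'}=\bar\zeta_i$.  When $i'=i$, the form of $M$ has the value
  $\Pi_{ii}+O(\tau)$ at this eigenvector.

  Apply Lemma~\ref{lm:move} with $d_i=\beta_i/\gamma_i-\zeta_i=O(u)$.
  The eigenvalues stay distinct along the way, and $\Delta=O(u)$.  Set
  $\hat F=F+\Delta$ and $\hat E=E+\sigma\Delta$, which leaves $M$
  unchanged.  The bounds follow from \eqref{eq:backward} and the
  scaling of $A$ and $B$.  As in \eqref{eq:shifted_canonical}, an
  eigenvector matrix reduces $(M,B+\hat F)$ to
  $(\Pi,\Pi\dg(\beta_i/\gamma_i))$.  Multiplying its $i$th column by
  $\sqrt{\gamma_i}$ gives $\hat X$.

  If $B$ is positive semidefinite, then $B_0-hI$ is also, and
  $B+\hat F=B_0+O(u)$ is positive definite.  So is $\Pi D_\beta$, which
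  can then have neither a $2\times2$ block nor a zero $\beta_i$.
\end{proof}

The theorem covers two other structures directly.  If $A^*=A$ and
$B^*=-B$, we apply it to $(A,\ii B)$.  For a palindromic pair $(H,H^*)$
we write $H=A+\ii B$ with $A$ and $B$ Hermitian.  The numbers
$(\alpha_i+\ii\beta_i)/(\alpha_i-\ii\beta_i)$ are then the exact
eigenvalues of $(\hat H,\hat H^*)$, where $\hat H=H+\hat E+\ii\hat F$.
In both cases the backward errors can be complex for real data.  The
theorem also supplies the kind of strongly stable pencil solver that is
assumed in the analysis of symmetric matrix polynomials of odd degree
in \cite{dpv:16}.

\section{Computed Eigenvectors}
\label{sec:eigenvectors}

The next bounds involve only the original matrices and the computed
output.  They are uniform over the spectrum, with no dependence on the
distance between an eigenvalue and the shift.

\begin{theorem}
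  \label{th:vectors}
  Under the standard assumptions, the computed $X$ is nonsingular and,
  for all $i$ and $j$,
  \begin{equation}
    \label{eq:residual}
    \|(\beta_iA-\alpha_iB)\vec x_i\|_2\lesssim
    \delta\,(|\beta_i|\|A\|_2+|\alpha_i|\|B\|_2)\|\vec x_i\|_2
  \end{equation}
  and
  \begin{equation}
    \label{eq:orthogonality}
    |(X^*AX-\Pi D_\alpha)_{ji}|+|(X^*BX-\Pi D_\beta)_{ji}|
    \lesssim\delta\|\vec x_i\|_2\|\vec x_j\|_2 .
  \end{equation}
  Each $(\alpha_i,\beta_i,\vec x_i)$ is an exact eigenpair of a
  Hermitian pair, depending on $i$, within $O(\delta)$ of $(A,B)$.
\end{theorem}
\begin{proof}
  By \eqref{eq:mixed}, \eqref{eq:forward}, and \eqref{eq:sizes},
  $X^*(A+E-\sigma(B+F))X=\Pi+O(\tau)$, so $X$ is nonsingular.  In
  \eqref{eq:tilde_residual} and \eqref{eq:mixed}, replace
  $\tilde{\vec x}_i$ by $\vec x_i$ and remove $E$ and $F$.  Since
  $\|\vec x_i\|_2\gtrsim1$ and
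  $1\lesssim|\alpha_i|+|\beta_i|\lesssim1$, this gives
  \eqref{eq:residual} and \eqref{eq:orthogonality}.

  For the last claim we use a standard construction (cf.\
  \cite{hihi:98}).  Drop the index, scale $\vec x$ to unit length, and
  write $(\beta A-\alpha B)\vec x=\rho\vec x+\vec r$ with
  $\vec x^*\vec r=0$.  Both $\rho$ and $\vec r$ are $O(\delta)$.  There
  are real $a,b=O(\delta)$ with $\beta a-\alpha b=\rho$.  For $i'=i$
  this is clear, since $\alpha$, $\beta$, and $\rho$ are real.  For
  $i'\ne i$ take $a=\vec x^*A\vec x$ and $b=\vec x^*B\vec x$, which are
  $O(\delta)$ by \eqref{eq:orthogonality}.  Let
  $\vec s=\vec r/(|\alpha|^2+|\beta|^2)$.  Subtracting
  \begin{equation*}
    a\vec x\vec x^*+\bar\beta\vec s\vec x^*+\beta\vec x\vec s^*
    \eqand
    b\vec x\vec x^*-\bar\alpha\vec s\vec x^*-\alpha\vec x\vec s^*
  \end{equation*}
  from $A$ and $B$, respectively, makes the residual zero.
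\end{proof}

In the real case the fourth standard assumption gives
$\vec x_{i'}=\bar{\vec x}_i$, so the eigenvectors of real eigenvalues
are real.

\section{Restarts and Cost}
\label{sec:cost}

It remains to show that the test \eqref{eq:test} is usually passed.
Lemma~\ref{lm:separation} concerns exact eigenvalues, whereas the test
sees only the output of $QZ$.  The factor of two in
\eqref{eq:separation} is enough to cover the difference.

\begin{theorem}
  \label{th:accept}
  Under the standard assumptions, if the conclusions of
  Lemma~\ref{lm:separation} hold in a trial, then that trial passes the
  test \eqref{eq:test}.  Consequently, for every $A$ and $B$, the
  probability that more than $k$ trials are needed is at most $2^{-k}$,
  and the expected number of trials is at most two.
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}.  Each trial uses one call to
$QZ$ and $O(n^3)$ other operations.  Steps 4--9 are executed once.
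They use one singular value decomposition, one nonsymmetric eigenvalue
decomposition, and $O(n^3)$ other operations.  If these iterative
decompositions are charged their customary $O(n^3)$ operations, the
expected total is $O(n^3)$.  The number of decompositions does not
depend on $u$ or on any condition number.

\section{Summary}
\label{sec:summary}

Every real symmetric or complex Hermitian generalized eigenvalue
problem can be solved in working precision with a Hermitian backward
error, at a constant multiple of the cost of ignoring the symmetry.
The spectrum and sign characteristic are exact for one nearby pair.
The eigenvectors have small residuals and satisfy the orthogonality
relations of the canonical form.  The user supplies no shift, rank
decision, or estimate of definiteness.  For semidefinite $B$, the
nearby pair is definite, and the conditions on the shift in
\cite{stew:24} are not needed.

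The results have some limitations.  We have proven that the constants
are polynomial in $n$ but have not tried to make them small.  The
perturbation \eqref{eq:perturb} alone is of order $n^3\delta$ in the
real case, so the worst case bounds are not numerically useful for
large $n$ in double precision.  The algorithm has not been tested
numerically, and a practical choice of $h$ and $\delta$ would require
experiments.  Symmetry is used for stability and saves no work.  The
output always describes a nearby pair with simple eigenvalues, and it
does not reveal any Jordan or Kronecker structure of $(A,B)$.

Two questions remain.  The pairs in
Theorems~\ref{th:decomposition} and~\ref{th:strong} differ by $O(u)$,
and we have not shown that $G_A$ and $G_B$ can be removed while keeping
$\tilde X$ close to $X$.  We also do not know whether the random
perturbation can be replaced by a deterministic one at the same cost.

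\appendix
\section{Proofs of Theorem~\ref{th:decomposition} and
  Theorem~\ref{th:accept}}
\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{th:decomposition}}]
The matrices $B_1=B_0+O(u)$ and $M_1=M_0+O(u)$ are $O(1)$, so that
$|g_i|\lesssim1$.  Let $\nu=\max_i\nu_i$.  Allowing for rounding in its
evaluation, the test \eqref{eq:test} gives
\begin{equation}
  \label{eq:gaps}
  |\mu_i|\lesssim1,\qquad
  |\mu_i-\mu_j|\ge\tfrac12\delta\max(\nu_i,\nu_j)^2\quad(j\ne i).
\end{equation}
Since $n\ge2$, it follows that $1\lesssim\nu_i^2\lesssim1/\delta$ and
$u\nu^2\lesssim\tau$.  We have $\nu_{i'}=\nu_i$, so $S$ commutes with
$\Pi$.  The columns of $VS^{-1}$ have norm $1+O(u)$.

{\em Approximate orthogonality.}  The residual bound for $QZ$ and the
scaling in step 4 give
\begin{equation}
  \label{eq:first_pass}
  (B_1V-M_1VD_\mu)S^{-1}=O(u),\qquad
  \vec v_{i'}^*M_1\vec v_i=\Pi_{i'i}+O(u\nu_i^2).
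\end{equation}
Evaluating $\vec v_{j'}^*B_1\vec v_i$ with each of the two residuals
shows that
\begin{equation*}
  (\mu_i-\bar\mu_{j'})\,\vec v_{j'}^*M_1\vec v_i=O(u\nu_i\nu_j).
\end{equation*}
The case $j=i$ gives $\bar\mu_{i'}=\mu_i+O(u\nu_i^2)$ for every $i$.
For $j\ne i$, \eqref{eq:gaps} then gives
$|\mu_i-\bar\mu_{j'}|\ge|\mu_i-\mu_j|/2$, and therefore
\begin{equation}
  \label{eq:almost_orth}
  |(V^*M_1V-\Pi)_{ji}|\lesssim\tau\min(\nu_i/\nu_j,\nu_j/\nu_i)
  \qquad\mbox{for all $i$, $j$}.
\end{equation}
Step 5 produces Hermitian $B_2$ and $M_2$ with
\begin{equation}
  \label{eq:step5}
  \begin{gathered}
  B_2=\tilde Q^*B_1\tilde Q+O(u),\qquad
  M_2=\tilde Q^*M_1\tilde Q+O(u),\\
  YS^{-1}=\tilde Q^*VS^{-1}+O(u).
  \end{gathered}
\end{equation}
Hence \eqref{eq:first_pass}, and with it \eqref{eq:almost_orth}, also
holds for $B_2$, $M_2$, and $Y$.  Define the exact products
$K_0=Y^*M_2Y$ and $R_0=B_2Y-M_2YD_\mu$.  We have shown that
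\begin{equation}
  \label{eq:K0}
  K_0=\Pi+O(\tau),\qquad S^{-1}K_0S=\Pi+O(\tau),\qquad
  R_0S^{-1}=O(u).
\end{equation}
In particular, $K_0^{-1}$ and $S^{-1}K_0^{-1}S$ are $O(1)$.

{\em Absence of cancellation.}  By \eqref{eq:almost_orth},
$V^{-1}=(V^*M_1V)^{-1}V^*M_1=O(\nu)$.  The backward error of the
singular value decomposition is $O(u\nu)=O(\tau/\nu)$, so
$\Sigma^{-1}=O(\nu)$ as well.  Since $Y=\Sigma\tilde P^*+O(u\nu)$, the
matrix
\begin{equation*}
  W=\Sigma^{-1}Y=\tilde P^*+O(u\nu^2)=\tilde P^*+O(\tau)
\end{equation*}
is well conditioned.  Both $K_0$ and $Y^*B_2Y=K_0D_\mu+Y^*R_0$ are
$O(1)$.  Lemma~\ref{lm:cancellation} now gives
\begin{equation*}
  |Y|^*(|B_2|+|M_2|)|Y|=O(1).
\end{equation*}
The computed $K$ is therefore $K_0+O(u)$.  The computed residual is
$R=R_0+\Delta_R$ with $|\Delta_R|\le O(u)(|B_2|+|M_2|)|Y|$, so that
\begin{equation}
  \label{eq:DeltaR}
  \Delta_RS^{-1}=O(u)\eqand Y^*\Delta_R=O(u).
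\end{equation}

{\em The correction $N$.}  Column $i$ of $R$ is $O(u\nu_i)$.  Thus
column $i$ of $Y^*R$ is $O(u\nu\nu_i)$ and is computed with error
$O(u^2\nu\nu_i)$.  It is the right-hand side of a well conditioned
system with matrix $K_0+O(u)$.  Therefore
\begin{equation*}
  N=K_0^{-1}Y^*R+\Delta_N,\qquad
  \Delta_NS^{-1}=O(u^2\nu)=O(u/\nu).
\end{equation*}
Since
$S^{-1}K_0^{-1}Y^*RS^{-1}=(S^{-1}K_0^{-1}S)(YS^{-1})^*(RS^{-1})$, we
obtain
\begin{equation}
  \label{eq:N}
  S^{-1}NS^{-1}=O(u).
\end{equation}
Let $T_0=D_\mu+N$ exactly, and note that $T_0=O(1)$.  The identity
$M_2YK_0^{-1}Y^*=I$ gives
\begin{equation*}
  \Xi:=B_2Y-M_2YT_0=-\Delta_R-M_2Y\Delta_N .
\end{equation*}
From \eqref{eq:DeltaR}, $M_2Y=O(\nu)$, and $Y^*M_2Y=O(1)$, we conclude
that
\begin{equation}
  \label{eq:Xi}
  \Xi S^{-1}=O(u)\eqand Y^*\Xi=O(u).
\end{equation}

{\em The second eigenvalue problem.}  By \eqref{eq:N}, row $j$ of
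$SNS^{-1}$ is $O(u\nu_j^2)$.  The computed $T$ is $ST_0S^{-1}+O(u)$.
Hence the computed $\theta_i$ are the eigenvalues of a matrix whose
$j$th row differs from that of $D_\mu$ by $O(u\nu_j^2)$.  By
\eqref{eq:gaps}, the radius of each Gershgorin disc is $O(\tau)$ times
the distance from $\mu_j$ to the nearest other $\mu_i$.  The numbering
in step 7 is therefore well defined, and
\begin{equation}
  \label{eq:theta}
  \theta_i=\mu_i+O(u\nu_i^2).
\end{equation}
Row $j\ne i$ of the residual of the unit eigenvector for $\theta_i$
shows that its $j$th entry is
\begin{equation*}
  \frac{O(u\nu_j^2)}{|\theta_i-\mu_j|}
  =O\left(\frac{\tau\nu_j^2}{\max(\nu_i,\nu_j)^2}\right).
\end{equation*}
Its $i$th entry thus has modulus $1+O(\tau)$, and the same bound holds
for the $j$th entry of $\vec c_i$.  It remains $O(\tau)$ when
multiplied by $\nu_i/\nu_j$.  The scalings in step 7 introduce only
relative errors $O(u)$ in each entry.  With $\Theta=\dg(\theta_i)$ we
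therefore have
\begin{equation}
  \label{eq:C}
  C=I+O(\tau),\quad SCS^{-1}=I+O(\tau),\quad
  S(T_0C-C\Theta)S^{-1}=O(u).
\end{equation}

{\em Orthogonalization.}  The matrix factored in step 8 is
$C^*K_0C+O(u)=\Pi+O(\tau)$.  If $\|\Delta\|_2\le1/2$, every block Schur
complement of $\Pi+\Delta$ is within $2\|\Delta\|_2$ of the
corresponding trailing part of $\Pi$.  There is consequently no growth,
all pivot blocks are well conditioned, and the usual analysis of block
elimination \cite{high:02} gives
\begin{equation*}
  U^*\Pi U=C^*K_0C+O(u),\qquad U=I+O(\tau).
\end{equation*}
The $\nu_i$ are nondecreasing and constant on blocks.  Thus the map
$H\mapsto SHS^{-1}$ does not increase any entry of a block upper
triangular matrix, and $SUS^{-1}=I+O(\tau)$.  The exact product
$Z=CU^{-1}$ satisfies
\begin{equation}
  \label{eq:Z}
  Z=I+O(\tau),\qquad SZS^{-1}=I+O(\tau),\qquad Z^*K_0Z=\Pi+O(u).
\end{equation}
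Let $T_1=Z^{-1}T_0Z$, which is $O(1)$.  By \eqref{eq:C},
\begin{equation}
  \label{eq:T1}
  T_1=U\Theta U^{-1}+\Gamma,\qquad S\Gamma S^{-1}=O(u),
\end{equation}
where $\Gamma=UC^{-1}(T_0C-C\Theta)U^{-1}$.  The definition of $\Xi$
gives
\begin{equation}
  \label{eq:YZ}
  B_2YZ=M_2YZT_1+\Xi Z .
\end{equation}
Multiplying by $(YZ)^*$ and using \eqref{eq:Xi} and \eqref{eq:Z}, we
find
\begin{equation}
  \label{eq:hermitian}
  (YZ)^*B_2(YZ)=\Pi T_1+O(u).
\end{equation}

{\em Use of symmetry.}  The left side of \eqref{eq:hermitian} is
exactly Hermitian, so $\Pi T_1$ is Hermitian to within $O(u)$.  On and
below the block diagonal we have
$|\Gamma_{ji}|\lesssim u\nu_i/\nu_j\le u$.  Since $U\Theta U^{-1}$ is
block upper triangular, the blocks of $T_1$ below the diagonal are
$O(u)$.  By symmetry, so are those above it.

A diagonal block of $T_1$ is $U_b\Theta_bU_b^{-1}+O(u)$.  Its product
with $\Pi_b$ is Hermitian to within $O(u)$.  After a congruence with
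$U_b$, the same is true of $U_b^*\Pi_bU_b\Theta_b=\Pi_bU_b^2\Theta_b$.
As $\Pi_bU_b^2$ is Hermitian, this means that
\begin{equation*}
  U_b^2\Theta_b=(\Pi_b\Theta_b^*\Pi_b)\,U_b^2+O(u).
\end{equation*}
The matrix in parentheses is diagonal with entries $\bar\theta_{i'}$,
and $U_b^2=I+O(\tau)$.  Comparing diagonal entries gives
$\theta_i=\bar\theta_{i'}+O(u)$.  Hence $\beta_i=\theta_i+O(u)$ and
$U_b^2\Theta_b-\Theta_bU_b^2=O(u)$.  With $J=U_b\Theta_b-\Theta_bU_b$,
the last relation reads $U_bJ+JU_b=O(u)$, which implies $J=O(u)$
because $U_b$ is close to $I$.  The diagonal block is therefore
$\Theta_b+O(u)$.  Altogether,
\begin{equation}
  \label{eq:T1_final}
  T_1-D_\beta=O(u)\eqand S(T_1-D_\beta)S^{-1}=O(u).
\end{equation}
The second bound follows from the first on and above the block
diagonal, and from \eqref{eq:T1} below it.

{\em The original coordinates.}  Define
\begin{equation*}
  B+F=\tilde QB_2\tilde Q^*,\qquad
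  A+E=\tilde Q(M_2+\sigma B_2)\tilde Q^*,\qquad
  \tilde X=\tilde QYZ .
\end{equation*}
Then $E$ and $F$ are Hermitian, they are real in the real case, and
\eqref{eq:step5} gives \eqref{eq:backward}.  Since
$\alpha_i=1+\sigma\beta_i+O(u)$, relations \eqref{eq:Z},
\eqref{eq:hermitian}, and \eqref{eq:T1_final} give \eqref{eq:mixed}
with $G_A,G_B=O(u)$.  They also show that $\tilde X$ is nonsingular.

By \eqref{eq:step5}, $\tilde XS^{-1}=(VS^{-1})(SZS^{-1})+O(u)$.  The
error in the computed product $VC$ is at most $O(u)|V||C|$, which is
$O(u)$ after multiplication on the right by $S^{-1}$.  Each row of $X$
solves a system with matrix $U+\Delta_U$, where $\Delta_U=O(u)$ is
block upper triangular and so $S\Delta_US^{-1}=O(u)$.  Therefore
\begin{equation*}
  XS^{-1}=(VS^{-1})(SCS^{-1})(SUS^{-1})^{-1}+O(u)
  =\tilde XS^{-1}+O(u).
\end{equation*}
By \eqref{eq:Z}, both $\vec x_i$ and $\tilde{\vec x}_i$ have norm
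$\nu_i(1+O(\tau))$.  This completes \eqref{eq:forward}, and together
with \eqref{eq:gaps} and \eqref{eq:theta} it gives \eqref{eq:sizes}.
Finally, \eqref{eq:YZ}, \eqref{eq:Xi}, and \eqref{eq:T1_final} imply
\begin{multline*}
  (B_2YZ-M_2YZD_\beta)S^{-1}\\
  =M_2(YZS^{-1})\,S(T_1-D_\beta)S^{-1}+(\Xi S^{-1})(SZS^{-1})=O(u).
\end{multline*}
Since
$\beta_i(A+E)-\alpha_i(B+F)=\tilde Q(\beta_iM_2-B_2)\tilde Q^*+O(u)$,
this is \eqref{eq:tilde_residual}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:accept}}]
In this proof $\theta_i$, $\vec x_i$, $X_0$, $\Pi$, and $i'$ are the
exact quantities in \eqref{eq:shifted_canonical}.  Let
$\Theta=\dg(\theta_i)$ and $S_0=\dg(\sqrt{\kappa_i})$.  We have
$\kappa_i\ge1/\|M_0\|_2\gtrsim1$, and \eqref{eq:separation} gives
$\kappa_i\le8n/\delta$.

The $\mu_i$ are the eigenvalues of a pair $(B_0+O(u),M_0+O(u))$.
Multiplying on the left by $S_0\Pi X_0^*$ and on the right by
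$X_0S_0^{-1}$ turns this pair into $(\Theta+\Delta_1,I+\Delta_2)$,
where row $j$ of both $\Delta_1$ and $\Delta_2$ is
$O(u\kappa_j)=O(\tau)$.  In
\begin{equation*}
  (I+\Delta_2)^{-1}(\Theta+\Delta_1)
  =\Theta+\Delta_1-\Delta_2(I+\Delta_2)^{-1}(\Theta+\Delta_1),
\end{equation*}
row $j$ differs from that of $\Theta$ by $O(u\kappa_j)$.  By
\eqref{eq:separation} the Gershgorin discs are disjoint, and after
renumbering,
\begin{equation*}
  \mu_i=\theta_i+O(u\kappa_i),\qquad
  |\mu_i-\mu_j|=(1+O(\tau))|\theta_i-\theta_j| .
\end{equation*}
Thus $|\mu_i|\le9n$.  Also $|\mu_{i'}-\bar\mu_i|\lesssim u\kappa_i$,
while every other $\mu_j$ is at distance at least $\delta\kappa_i$ from
$\bar\mu_i$.  Step 3 therefore finds the true pairing, which is an
involution.

Write $\vec z_i=\sum_jf_j\vec x_j$.  Multiplying the residual
$(B_0-\mu_iM_0)\vec z_i=O(u)$ by $\vec x_{j'}^*$ gives
$|\theta_j-\mu_i||f_j|\lesssim u\sqrt{\kappa_j}$.  For $j\ne i$ it
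follows that $|f_j|\lesssim\tau\sqrt{\kappa_j}/\max(\kappa_i,\kappa_j)$,
and so
\begin{equation*}
  |f_j|\sqrt{\kappa_j}\lesssim\tau \eqand
  |f_j|\sqrt{\kappa_i}\lesssim\tau .
\end{equation*}
The first bound and $\|\vec z_i\|_2=1+O(u)$ imply
$|f_i|\sqrt{\kappa_i}=1+O(\tau)$.  With the second bound, this shows
that $\sqrt{\kappa_i}X_0^{-1}\vec z_i$ is within $O(\tau)$ of a
unimodular multiple of $\vec e_i$.  The same holds for $i'$, and
therefore $\kappa_i|\vec z_{i'}^*M_0\vec z_i|=1+O(\tau)$.  The computed
$g_i$ differs from $\vec z_{i'}^*M_0\vec z_i$ by
$O(u)=O(\tau/\kappa_i)$.  Hence
\begin{equation*}
  |g_i|\,|\mu_i-\mu_j|
  =(1+O(\tau))\frac{|\theta_i-\theta_j|}{\kappa_i}
  \ge\tfrac32\delta ,
\end{equation*}
and the test is passed.  The random choices in different trials are
independent, so the remaining claims follow from
Lemma~\ref{lm:separation}.
\end{proof}

\end{document}
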